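\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}
\title[Minimising the commute time]{Minimising the commute time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacka and Hern\'andez-Hern\'andez found the drift which carries a reflecting diffusion from $0$ to $1$ and back most quickly, for both an additive and a discounted criterion. We give a short proof of their static and dynamic results. The discounted payoff is governed by a hyperbolic angle whose derivative is bounded below by one use of the arithmetic--geometric mean inequality. The dynamic problems reduce to the static ones path by path.
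\end{abstract}
\maketitle

\section{Introduction and background}

\subsection{Introduction}
Let $X$ solve
\begin{equation}\label{sde}
\diff X_t=\sigma(X_t)\diff B_t+\mu(X_t)\diff t,\qquad X_0=0,
\end{equation}
in $[0,1]$, both endpoints being instantaneously reflecting. Write $T_x$ for the hitting time of $x$. The \emph{commute time} $\Gamma$ is the first visit to $0$ after $T_1$. Given a rate $f\ge0$, put
\[
A_t=\int_0^{t\wedge\Gamma}f(X_u)\diff u .
\]

\begin{problem}[additive]
Choose the drift to minimise $\E[A_\Gamma]$.
\end{problem}

\begin{problem}[discounted]
Choose the drift to maximise $\E[e^{-A_\Gamma}]$.
\end{problem}

Both were solved by Jacka and Hern\'andez-Hern\'andez \cite[Theorems 1.4 and 1.5]{JH}. In its basic form their result is as follows.

\begin{theorem}\label{main}
Let $\sigma>0$ and $f\ge0$ be Borel functions on $[0,1]$ such that $q=\sqrt{2f}/\sigma$ is integrable. Then
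\[
\inf\E[A_\Gamma]=\Big(\int_0^1q(x)\diff x\Big)^2,\qquad
\sup\E[e^{-A_\Gamma}]=\cosh^{-2}\Big(\int_0^1q(x)\diff x\Big),
\]
the extrema being over the generalised drifts of Definition \ref{adm}. The extrema over measurable drifts $\mu$ are the same, as long as one such drift gives $\E[A_\Gamma]<\infty$. If $q$ is positive and $C^1$ on $(0,1)$, then
\[
\hat\mu=-\tfrac12\sigma^2(\ln q)'
\]
is optimal for both problems whenever it is admissible.
\end{theorem}

The proviso about measurable drifts is necessary (Remark \ref{proviso}), and we have corrected a few normalisations (Remark \ref{dictionary}). We also prove the general forms of the result, \cite[Theorems 3.2, 3.3, 4.6 and 4.7]{JH}. In these, part of the drift is prescribed, or the drift at each level is chosen during the first visit to that level.

The proof rests on two observations. First, the discounted payoff is $\cosh^{-2}\theta(1)$, where $\theta$ is a hyperbolic angle attached to a matrix of determinant one, and $\theta'\ge q$. Second, the martingales which compute the payoffs never use the drift at an unvisited level. They therefore survive when the drift is chosen adaptively, and the static inequalities can be applied to their terminal values.

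\subsection{Motivation and earlier work}
The question comes from simulated tempering, where one wants rapid round trips between extreme temperatures. In that setting the additive optimiser for $f=1$ appears in \cite{THT} and \cite{NH}. The Cauchy--Schwarz bound for the additive cost is noted in \cite{HJ}, which goes on to treat interior starting points. We claim no novelty for that step.

The only earlier proofs of the discounted and dynamic theorems known to us are those of \cite{JH}. There the reciprocal of the discounted payoff is expanded in iterated integrals, split by two convolution identities, regrouped into three double series and minimised term by term. Each dynamic problem then needs its own verification, in which a candidate Bellman process is differentiated along the running maximum. The two observations above replace all of this.

Our use of the arithmetic--geometric mean inequality corresponds to one of the two estimates in the verification of \cite[Theorem 4.7]{JH}; the determinant identity makes that estimate sufficient by itself. Visser \cite{V} uses a conserved determinant in a similar way to bound a hyperbolic angle from above in one-dimensional scattering. The angle $\theta$, and the constant $c$ of Theorem \ref{disc}, are the image transfer constant and image impedance of classical two-port network theory.

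Section \ref{s:not} sets up the martingales. Sections \ref{s:stat} and \ref{s:dyn} state the static and dynamic theorems, and Section \ref{s:ex} has an example and some comments. The proofs are collected in the appendix.

\section{Notation and basic formulae}\label{s:not}

We keep the hypotheses of Theorem \ref{main} and write $J(D)=\int_Dq(x)\diff x$. An increasing function and its Stieltjes measure share a symbol. As in \cite{JH}, the control is the scale function.

\begin{definition}\label{adm}
A \emph{generalised drift}, or \emph{admissible scale function}, is a function $s(x)=\int_0^xs'(z)\diff z$ such that $s'>0$ and both $s'$ and the speed density $m'=2/(\sigma^2s')$ are integrable on $[0,1]$. We denote the set of these by $\Sc$ and assume that it is not empty. The controlled process satisfies $X_0=0$ and
\begin{equation}\label{dyn}
\diff s(X_t)=(s'\sigma)(X_t)\diff B_t+\diff L^0_t-\diff L^1_t,
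\end{equation}
where $L^i$ is continuous, adapted and non-decreasing, and grows only when $X=i$.
\end{definition}

Finiteness of $s$ and $m$ is the usual condition for a regular diffusion with two reflecting ends. A weak solution of \eqref{dyn} is obtained by time-changing reflecting Brownian motion. A measurable drift $\mu$ corresponds to $s'=\exp(-2\int\mu/\sigma^2)$, and is called admissible when this $s$ is.

Put $I(x)=\int_0^xf\diff m$, so that
\begin{equation}\label{prod}
s'I'=q^2\qquad\text{for every }s\in\Sc .
\end{equation}
On any interval $[0,y]$ where $I$ is finite, define $G,K,P,H$ by
\begin{equation}\label{ode}
\begin{pmatrix}G&K\\P&H\end{pmatrix}'
=\begin{pmatrix}0&s'\\I'&0\end{pmatrix}
\begin{pmatrix}G&K\\P&H\end{pmatrix},
\end{equation}
starting from the identity matrix at $0$. This linear equation has a unique absolutely continuous solution, which depends continuously on $(s',I')\in L^1\times L^1$ by Gronwall's inequality. The coefficients are non-negative, so the four entries are non-negative and non-decreasing. The coefficient matrix has trace zero, so $GH-PK=1$. We may therefore define a non-decreasing function $\theta\ge0$ by
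\[
\cosh^2\theta=GH,\qquad\sinh^2\theta=PK .
\]

Suppose that $I(1)<\infty$, and set
\[
\phi(x)=\int_0^xI\diff s,\qquad
\tilde\phi(x)=\int_x^1(I(1)-I)\diff s,\qquad
\tilde G=H(1)G-P(1)K .
\]
Then $\tilde G(1)=1$ and $\tilde G(0)=H(1)$. Also $\tilde G>0$, since $(\tilde G/G)'=-P(1)s'/G^2\le0$. We join the outward and return legs into two continuous non-negative processes:
\[
(\Phi_t,\Psi_t)=
\begin{cases}
\big(\phi(X_t),\;G(X_t)\big),&t\le T_1,\\[2pt]
\big(\phi(1)+\tilde\phi(X_{t\wedge\Gamma}),\;G(1)\tilde G(X_{t\wedge\Gamma})\big),&t\ge T_1 .
\end{cases}
\]
The classical hitting-time formulae (see \cite{IM}) then take the following form.

\begin{theorem}\label{mart}
Let $s\in\Sc$ with $I(1)<\infty$.
\begin{itemize}
\item[(i)] The processes $\Phi-A$ and $e^{-A}\Psi$ are local martingales, $\Gamma<\infty$ a.s., and
\[
\Phi_\Gamma=s(1)I(1),\qquad\Psi_\Gamma=G(1)H(1)=\cosh^2\theta(1).
\]
\item[(ii)] $\E[A_\Gamma]=s(1)I(1)$ and $\E[e^{-A_\Gamma}]=\cosh^{-2}\theta(1)$.
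\end{itemize}
\end{theorem}

\section{The static problems}\label{s:stat}

\begin{definition}
For $s_0\in\Sc$ and a Borel set $C\subseteq[0,1]$, let $\Sc^C_{s_0}$ consist of those $s\in\Sc$ with $s'=s_0'$ a.e.\ on $C$. We write $I_0,\theta_0,G_0,\dots$ for the functions determined by $s_0$.
\end{definition}

\begin{theorem}\label{add}
For every Borel set $C$,
\[
\inf_{s\in\Sc^C_{s_0}}\E[A_\Gamma]=\Big(\sqrt{s_0(C)I_0(C)}+J(C^c)\Big)^2 .
\]
It is optimal to take $s'=cq$ off $C$, with $c=\sqrt{s_0(C)/I_0(C)}$, whenever this defines an element of $\Sc$. If $C$ is null, any $c>0$ may be used.
\end{theorem}

\begin{theorem}\label{disc}
If $C=[0,y]$ and $I_0(y)<\infty$, then
\[
\sup_{s\in\Sc^C_{s_0}}\E[e^{-A_\Gamma}]=\cosh^{-2}\big(\theta_0(y)+J([y,1])\big).
\]
It is optimal to take $s'=cq$ off $C$, with $c=\sqrt{(G_0K_0)(y)/(P_0H_0)(y)}$, whenever this defines an element of $\Sc$. If $y=0$, any $c>0$ may be used.
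\end{theorem}

\section{The dynamic problems}\label{s:dyn}

The scale function is now chosen while the process runs, but only once at each level.

\begin{definition}
A \emph{dynamic control} is a random element $s$ of $\Sc$ together with a continuous adapted solution $X$ of \eqref{dyn}, on a filtered space satisfying the usual conditions. Put $M_t=\max_{u\le t}X_u$. A \emph{continuation} at time $t$ is a dynamic control with the same history up to time $t$ and the same scale function on $[0,M_t]$.
\end{definition}

The process $s(X)$ is adapted, and $s(x\wedge M_t)=\max_{u\le t\wedge T_x}s(X_u)$. Hence
\begin{equation}\label{known}
\text{the restriction of $s$ to $[0,M_t]$ is $\F_t$-measurable.}
\end{equation}
As in \cite{HJ}, solutions are weak, so a continuation may be built on an extension of $(\Omega,\F_t,\mathbb P)$. In particular, every $\F_t$-measurable admissible choice of $s$ above $M_t$ gives one: after time $t$, run the corresponding diffusion from $X_t$ with independent noise. The proofs apply equally on a fixed space which carries these solutions, as is presumed in \cite{JH}.

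\begin{lemma}\label{persist}
Theorem \ref{mart}(i) holds for every dynamic control with $I(1)<\infty$ a.s.
\end{lemma}

\begin{theorem}\label{bell}
Let $(s_0,X)$ be a dynamic control with $I_0(M_t)<\infty$ a.s. The Bellman processes, obtained by optimising over continuations at time $t$, are
\begin{align*}
\essinf\E[A_\Gamma\mid\F_t]&=A_t-\Phi_t+\Big(\sqrt{s_0(M_t)I_0(M_t)}+J([M_t,1])\Big)^2,\\
\esssup\E[e^{-A_\Gamma}\mid\F_t]&=e^{-A_t}\Psi_t\cosh^{-2}\big(\theta_0(M_t)+J([M_t,1])\big).
\end{align*}
The controls of Theorems \ref{add} and \ref{disc}, with $C=[0,M_t]$, are optimal continuations whenever they are admissible.
\end{theorem}

\section{An example and concluding remarks}\label{s:ex}

\begin{example}
Take $\sigma=1$, with $f=\alpha>0$ and $\mu$ constant, and let $\gamma=\sqrt{\mu^2+2\alpha}$. Then $G(x)=e^{-\mu x}(\cosh\gamma x+\frac\mu\gamma\sinh\gamma x)$, and $H$ is obtained by changing the sign of $\mu$. Thus
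\[
\sinh\theta(x)=\sqrt{2\alpha}\,\frac{\sinh\gamma x}{\gamma}.
\]
This is smallest at $\mu=0$, where $\theta(x)=\sqrt{2\alpha}\,x$.
\end{example}

\begin{remark}\label{proviso}
The proviso in Theorem \ref{main} is not stated in \cite{JH}, but it cannot be dropped. Take $\sigma=1$ and $\sqrt f=\sum_k2^{-k}|x-r_k|^{-1/2}$ a.e., with $(r_k)$ dense in $[0,1]$. Then $q$ is integrable, but $f$ is integrable on no interval. The local time at time $\Gamma$ of a solution of \eqref{sde} is right-continuous in space and not identically zero, so it is bounded away from zero on some interval. Hence $A_\Gamma=\infty$ whatever $\mu$ is.
\end{remark}

\begin{remark}\label{dictionary}
Our $H$ is the function $\tilde G^*$ of \cite{JH}. Since $G'H'=q^2PK$,
\[
\cosh(\theta+F)=\sqrt{GH}\cosh F+\sqrt{G'H'/q^2}\,\sinh F
\]
where $q>0$. With $F=J([y,1])$, this turns Theorem \ref{disc} into the payoff formula of \cite[Theorem 3.3]{JH}, in which $\tilde\sigma$ should be read as $1/q$. The optimal controls agree once $s_0$ is scaled so that $s_0'(y)=q(y)$.

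We have made three other adjustments to the arXiv text. The drift $\hat\mu$ needs the factor $\sigma^2$. The constants in Theorem 4.6 there must be those of its static counterpart. In Theorem 4.7 there, $\tilde G$ must be divided by $\tilde G(0)$.
\end{remark}

\begin{remark}
The reduction to the static problem does not depend on the form of the constraint. By \eqref{fatou} below with $t=0$, a dynamic control with $I(1)<\infty$ and values in any given subset of $\Sc$ cannot beat the static optimum over that subset. It matters that $X_0=0$: from an interior starting point, adaptivity does help \cite{HJ}. We have not considered the birth-and-death analogues in \cite[Section 5]{JH}.
\end{remark}

\appendix
\section{Proofs}

We begin with the two deterministic inequalities behind all the bounds.

\begin{lemma}\label{key}
Let $s\in\Sc$ with $I(1)<\infty$. For every Borel set $C$ and every $y\in[0,1]$,
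\begin{align}
s(1)I(1)&\ge\Big(\sqrt{s(C)I(C)}+J(C^c)\Big)^2,\label{k1}\\
\theta(1)&\ge\theta(y)+J([y,1]).\label{k2}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{prod},
\[
\sqrt{s(1)I(1)}\ge\sqrt{s(C)I(C)}+\sqrt{s(C^c)I(C^c)}\ge\sqrt{s(C)I(C)}+J(C^c).
\]
For \eqref{k2}, differentiate $\cosh^2\theta=GH$. Almost everywhere,
\[
2\theta'\cosh\theta\sinh\theta=s'PH+I'GK\ge2q\sqrt{GH\cdot PK}=2q\cosh\theta\sinh\theta ,
\]
so $\theta'\ge q$ a.e.\ on $\{\theta>0\}$. Since $P\ge I$ and $K\ge s$, the function $I$ vanishes on the interval $\{\theta=0\}$, and so $q=0$ a.e.\ there. Thus the non-decreasing function $\theta$ has $\theta'\ge q$ a.e., which gives \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mart}]
Let $u$ be $\phi$ or $G$ on the outward leg, and $\tilde\phi$ or $\tilde G$ on the return leg. In each case $u'=s'v$ and $v'=I'w$, where $w=1$ for $\phi,\tilde\phi$ and $w=u$ for $G,\tilde G$. Moreover $v$ vanishes at the endpoint where that leg is reflected.

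The function $g=u\circ s^{-1}$, continued linearly outside $[0,s(1)]$, has an absolutely continuous derivative, with $g'\circ s=v$ and $g''\circ s=I'w/s'$. Apply the It\^o--Tanaka formula \cite[Chapter VI]{RY} to $g(Y)$, where $Y=s(X)$. The reflection term vanishes and $\frac12\sigma^2s'I'=f$, so on each leg
\begin{equation}\label{ito}
\diff u(X_t)=(vs'\sigma)(X_t)\diff B_t+(fw)(X_t)\diff t .
\end{equation}

For a moment take $f=1$, which is allowed because $m$ is finite. By \eqref{ito}, $\phi(X_{t\wedge T_1})-t\wedge T_1$ is a continuous local martingale. Such a process cannot tend to $-\infty$, so $T_1<\infty$ a.s. The same argument with $\tilde\phi$ gives $\Gamma<\infty$ a.s.

For general $f$, \eqref{ito} and the product rule show that $\Phi-A$ and $e^{-A}\Psi$ are local martingales. The terminal values of $\Phi$ and $\Psi$ are $\phi(1)+\tilde\phi(0)=s(1)I(1)$ and $G(1)\tilde G(0)=G(1)H(1)$. This proves (i). Part (ii) follows by optional stopping, as $\Phi$ and $\Psi$ are bounded, $A$ is non-decreasing, $\Phi_0=0$ and $\Psi_0=1$.
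\end{proof}

\begin{remark}\label{trunc}
When showing that no control beats a stated value, we may assume that $I(1)<\infty$. Indeed, replacing $f$ by $f\wedge n$ makes $I(1)$ finite and can only decrease $A_\Gamma$. The stated values depend on $f$ only through $J$, $A_t$ and the restriction of $I'$ to the constrained set. They are therefore recovered as $n\to\infty$, by monotone convergence and continuous dependence in \eqref{ode}.
\end{remark}

\begin{proof}[Proof of Theorems \ref{add} and \ref{disc}]
By Theorem \ref{mart}(ii) and Lemma \ref{key}, no control beats the stated values. To show that they are approached, we may suppose that $I_0(C)<\infty$. Fix $r\in\Sc$, and for $c,\eps>0$ define $s_{c,\eps}\in\Sc^C_{s_0}$ by
\[
s_{c,\eps}'=s_0'\ \text{ on }C,\qquad s_{c,\eps}'=cq+\eps r'\ \text{ on }C^c .
\]
Off $C$ this control has $I'\le q/c$, so $(s',I')\to(cq,q/c)$ in $L^1(C^c)$ as $\eps\downarrow0$. Writing $F=J(C^c)$, we obtain
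\[
s(1)I(1)\longrightarrow\big(s_0(C)+cF\big)\big(I_0(C)+F/c\big).
\]
If $C=[0,y]$, we solve \eqref{ode} on $[y,1]$ with coefficients $(cq,q/c)$ to obtain
\[
G(1)H(1)\longrightarrow\big(G_0\cosh F+cP_0\sinh F\big)\big(H_0\cosh F+c^{-1}K_0\sinh F\big),
\]
where $G_0,P_0,H_0,K_0$ are evaluated at $y$. Since $\inf_{c>0}(ac+b/c)=2\sqrt{ab}$ for $a,b\ge0$, the infima of these two limits over $c$ are $(\sqrt{s_0(C)I_0(C)}+F)^2$ and
\[
\big(\sqrt{G_0H_0}\cosh F+\sqrt{P_0K_0}\sinh F\big)^2=\cosh^2(\theta_0(y)+F).
\]
They are attained at the stated values of $c$, when these are defined. If $s_{c,0}$ is admissible, the same calculation applies with $\eps=0$ and shows that it is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C=\emptyset$ in Theorem \ref{add} and $y=0$ in Theorem \ref{disc}, and note that $s'=q$ corresponds to $\hat\mu$.

It remains to approach the values using measurable drifts. Let $s_0$ come from a measurable drift $\mu_0$ of finite expected cost. Then $I_0(1)<\infty$, by Theorem \ref{mart}(ii) applied to $f\wedge n$. Let $h_n$ be $q/s_0'$ truncated to $[1/n,n]$. Both $h_ns_0'$ and $I_0'/h_n$ tend to $q$, and they are dominated by $q+s_0'+I_0'$. Each $h_n$ is an a.e.\ limit of smooth functions with values in $[1/n,n]$. So there are smooth $h>0$ on $[0,1]$ for which $(s',I')=(hs_0',I_0'/h)$ is arbitrarily close to $(q,q)$ in $L^1$. The corresponding drifts $\mu_0-\frac12\sigma^2(\ln h)'$ are admissible and approach both optimal values.
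\end{proof}

\begin{proof}[Proof of Lemma \ref{persist}]
The proof of Theorem \ref{mart}(i) applies once It\^o's formula is justified for the function $g$, which is now random. We use F\"ollmer's theorem \cite{F}: for a continuous semimartingale $Y$ there are deterministic partitions $(t_i)$ of $[0,t]$, with mesh tending to zero, such that almost surely, \emph{simultaneously for all} $h\in C^2(\mathbb R)$,
\[
h(Y_t)-h(Y_0)=\lim\sum_ih'(Y_{t_i})(Y_{t_{i+1}}-Y_{t_i})+\frac12\int_0^th''(Y_u)\diff\langle Y\rangle_u .
\]
Apply this on each leg in turn, stopping $Y$ at the end of the leg and shifting time by $T_1$ on the second. For $h$ take the $C^2$ function
\[
g_n(z)=n\int_{z-1/n}^zg(a)\diff a .
\]
The process $g_n'(Y_t)=n\big(g(Y_t)-g(Y_t-1/n)\big)$ is continuous, and it is adapted by \eqref{known}. Indeed, on the outward leg it involves $s$ only on $[0,X_t]$, and on the return leg all of $s$ is known. The limit of the sums is therefore the It\^o integral, and It\^o's formula holds for $g_n$.

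As $n\to\infty$, we have $g_n\to g$ and $g_n'\to g'$ uniformly, so the stochastic integrals converge in probability. Also $g_n''\to g''$ in $L^1(\mathbb R)$. The last term thus converges by the occupation times formula, the local time of $Y$ at time $t$ being a.s.\ bounded in space \cite[Chapter VI]{RY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bell}]
All continuations share the values $A_t$, $\Phi_t$ and $\Psi_t$. Consider one of them, with $I(1)<\infty$ by Remark \ref{trunc}. Localise the two local martingales of Lemma \ref{persist}. Monotone convergence for $A$, and Fatou's lemma for $\Phi$ and $e^{-A}\Psi$, give
\begin{equation}\label{fatou}
\begin{aligned}
\E[A_\Gamma\mid\F_t]&\ge A_t-\Phi_t+\E[s(1)I(1)\mid\F_t],\\
\E[e^{-A_\Gamma}\cosh^2\theta(1)\mid\F_t]&\le e^{-A_t}\Psi_t .
\end{aligned}
\end{equation}
Apply Lemma \ref{key} to each realisation of $s$, with $C=[0,M_t]$ and $y=M_t$. This gives lower bounds for $s(1)I(1)$ and $\theta(1)$ which are $\F_t$-measurable. Inserting them in \eqref{fatou} shows that no continuation beats the stated values.

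If $s$ is $\F_t$-measurable, then $\Phi$ and $\Psi$ are bounded by a finite $\F_t$-measurable variable, and dominated convergence gives equality in \eqref{fatou}. This applies to the countably many continuations $s_{c,\eps}$ with $C=[0,M_t]$, $r$ deterministic and $c,\eps$ positive rationals. By the static calculation, their conditional payoffs approach the stated values at almost every sample point. It also applies to the static optimisers when they are admissible, and these attain the values.
\end{proof}

\begin{thebibliography}{9}

\bibitem{F} F\"ollmer, H: Calcul d'It\^o sans probabilit\'es, {\it S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math.\ 850, 143--150, Springer, 1981.

\bibitem{HJ} Hern\'andez-Hern\'andez, M E and Jacka, S D: Dynamic minimisation of the commute time for a one-dimensional diffusion, arXiv:2403.06715, 2024.

\bibitem{IM} It\^o, K and McKean, H P: ``Diffusion Processes and their Sample Paths'', Springer, 1974.

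\bibitem{JH} Jacka, S D and Hern\'andez-Hern\'andez, M E: Minimising the expected commute time, arXiv:1207.2719.

\bibitem{NH} Nadler, W and Hansmann, U H E: Generalized ensemble and tempering simulations: a unified view, arXiv:cond-mat/0605408, 2006.

\bibitem{RY} Revuz, D and Yor, M: ``Continuous Martingales and Brownian Motion'', 3rd edition, Springer, 1999.

\bibitem{THT} Trebst, S, Huse, D A and Troyer, M: Optimizing the ensemble for equilibration in broad-histogram Monte Carlo simulations, arXiv:cond-mat/0401195, 2004.

\bibitem{V} Visser, M: Some general bounds for 1-D scattering, {\it Phys.\ Rev.\ A} 59, 427--438, 1999.

\end{thebibliography}
\end{document}
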